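\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OPT}{\operatorname{OPT}_{\mathrm{off}}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bzero}{\boldsymbol 0}

\title{Short Proofs for Online Stochastic Allocation\\ with Increasing Returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown number of customers must be assigned, one at a time, to capacitated products whose marginal rewards are nondecreasing and concave. Sun and Lin (2026) proved three constant competitive ratios for this problem: $0.2537$ for a deterministic and $0.3864$ for a randomized distribution-oblivious algorithm, and $1/2$ for a deterministic algorithm that knows an increasing-failure-rate (IFR) arrival distribution. We give short, self-contained proofs of all three guarantees, using different algorithms. These algorithms judge a plan by the average reward of its weakest product, rather than by its total reward. A plan chosen in this way can be executed in any order, and overlap with earlier assignments does not weaken it. No ordering rule, fractional relaxation, or dependent rounding is needed. The simpler arguments also raise the first two ratios to $0.3053$ and $0.4057$, and extend the third to every distribution with nonincreasing mean residual life.

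\medskip\noindent\textbf{Keywords:} Online resource allocation, Increasing returns, Incremental maximization, Competitive analysis
\end{abstract}

\section{Introduction}

A product often becomes more profitable as more customers use it, through network effects, reputation, or learning by doing. A platform that does not know how many customers will come must then decide how much to invest in products that pay off slowly. \citet{SL26} formalized this decision as an online allocation problem. They showed that the best competitive ratio with $m$ products and unrestricted increasing rewards is $1/m$. Their central result is that constant ratios become possible when the marginal reward of each product is concave in its number of customers.

Their algorithms move through a sequence of offline optimal allocations. The total value of such an allocation says little about the value of its parts, so the analysis has to control both an unfinished plan and the overlap between successive plans. They do so with a backward-greedy ordering and two overlap lemmas. Their randomized guarantee further uses a fractional version of the problem and dependent rounding. Their IFR guarantee further uses a decomposition into quadratic cutoff sequences and a moment inequality. In this paper, we show that choosing plans differently makes these steps unnecessary.

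\subsection{Our Results and Technical Ideas}

We prove the three guarantees that \citet[Theorems~3--5]{SL26} obtain under discrete concavity, in the same model and against the same benchmark. Table~\ref{tab:results} compares the results. As in their work, the distribution-oblivious bounds hold for every fixed arrival count. We do not reanalyze their algorithms, and we do not revisit their results on homogeneous and unrestricted bonuses, whose proofs are already short.

Our arguments are based on the \emph{density} of a product, its average reward per assigned customer. A lower bound on all the densities in an allocation remains valid for whatever part of that allocation is still missing. This takes care of overlap.

For \emph{general arrivals}, the deterministic algorithm is a greedy rule that selects the densest product over a window twice as long as the elapsed time. The randomized algorithm lowers a price $\theta$ along a randomly shifted geometric grid. At each price, it adds the largest allocation whose densities are all at least $\theta$ times its size. The reciprocal densities of the customers in such an allocation sum to at most $1/\theta$, and this bound survives partial execution. Since the randomness enters through prices, every allocation is integral.

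For \emph{IFR arrivals}, we divide the smallest density of a plan by its size plus twice the mean residual demand at its end, and we choose the plan that maximizes this index. The offline optimum is then bounded by two terms, each of which is at most the online reward.

\begin{table}[ht]
\centering
\caption{Competitive ratios under discrete-concave bonuses.}
\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
Arrivals and algorithm & \citet{SL26} & This paper & Result\\
\midrule
General; deterministic, oblivious & $0.2537$ & $0.3053$ & Thm.~\ref{thm:det}\\
General; randomized, oblivious & $0.3864$ & $0.4057$ & Thm.~\ref{thm:rand}\\
Known IFR; deterministic & $1/2$ & $1/2$, for a larger class & Thm.~\ref{thm:ifr}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

To our knowledge, the proofs of \citet{SL26} are the only earlier ones for these guarantees. We take from them the model, the division into epochs, and the device of adding only the missing part of a target allocation. The lower bound in our Lemma~\ref{lem:density}(a) is the one-product case of their quadratic prefix bound; we include its proof. They also analyze IFR arrivals by charging each epoch to the decrease of a potential. Their potential is based on the residual offline value, whereas our charges telescope the second moment of the remaining demand.

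Guarantees for every arrival count belong to incremental maximization \citep{BDGH22,DKSW23}. For submodular objectives, \citet{BBBCDL26} choose phase lengths adaptively by a density criterion. The assumptions of these papers exclude increasing returns.

Several of our ingredients are classical. Concatenating solutions of geometrically growing cost comes from the minimum latency problem \citep{BCCPRS94,GK98}. Shifting a geometric grid at random is standard there, in search \citep{KRT96}, and in online bidding \citep{CKNY08}; \citet{DKSW23} and \citet{SL26} apply it to solution sizes. The split into a threshold and a surplus in Theorem~\ref{thm:det} is familiar from prophet inequalities \citep{SC84}, and the rule in Theorem~\ref{thm:ifr} is in the spirit of the index of \citet{G79}. Finally, \citet{ABGMW20} obtain a factor of two under IFR horizons for a different, pricing problem. Our proofs do not rely on any result from these papers.

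\section{Model and Benchmarks}
\label{sec:model}

We follow the model of \citet{SL26}. Product $i\in[m]$ has an integer capacity $b_i\ge1$, and $B=\sum_i b_i$. The $k$th customer assigned to product $i$ earns $r_i+f_i(k)$, where $r_i\ge0$ is a base reward and $f_i$ is a bonus function. We write $R_i(n)=\sum_{k=1}^n(r_i+f_i(k))$. The following assumption is in force throughout.

\begin{assumption}[Discrete concavity]
\label{ass:concave}
Each $f_i$ is nondecreasing and concave on $\{0,1,\ldots,b_i\}$, with $f_i(0)=0$.
\end{assumption}

An \emph{allocation} is an integer vector $\bx$ with $\bzero\le\bx\le\bb$. Its size is $|\bx|=\sum_i x_i$ and its reward is $V(\bx)=\sum_iR_i(x_i)$. The offline optimum for $\ell$ customers is $U(\ell)=\max\{V(\bx):|\bx|\le\ell\}$.

The number of arrivals $L$ is a bounded, nonnegative, integer random variable, and $\OPT=\E[U(L)]$. An online policy irrevocably assigns or rejects each customer without knowing $L$. It is \emph{distribution-oblivious} if it does not use the law of $L$. For the policy under discussion, $\Rev(\ell)$ is its expected reward when $L=\ell$, and $\Rev=\E[\Rev(L)]$. The policy is \emph{$c$-competitive} if $\Rev\ge c\,\OPT$ on every instance. In particular, a policy with $\Rev(\ell)\ge c\,U(\ell)$ for all $\ell$ is $c$-competitive under every distribution. The law of $L$ is \emph{IFR} if $\P(L=t\mid L\ge t)$ is nondecreasing in $t$ wherever it is defined.

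If $r_i+f_i(1)=0$, then concavity implies that product $i$ never earns anything. We delete such products, which leaves $U$ unchanged and makes all marginal rewards positive. Each of our algorithms builds a sequence of $B$ assignments that fills every product, and follows it until arrivals stop. It therefore earns $U(\ell)$ when $\ell=0$ or $\ell\ge B$.

\section{Density-Based Algorithms under Discrete-Concave Bonuses}
\label{sec:algorithms}

Section~\ref{sec:framework} records two elementary facts about densities. Sections~\ref{sec:general} and~\ref{sec:ifr} use them for general and IFR arrivals, respectively. Appendix~\ref{app:computation} shows that all three algorithms run in time polynomial in $B$.

\subsection{The Density Framework}
\label{sec:framework}

For integers $s\ge0$ and $k\ge1$ with $s+k\le b_i$, define the densities
\[
d_i(k\mid s)=\frac{R_i(s+k)-R_i(s)}{k},\qquad d_i(k)=d_i(k\mid0).
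\]

\begin{lemma}[Density bounds]
\label{lem:density}
For $1\le h\le k\le b_i-s$,
\[
\textup{(a)}\quad \frac hk\,d_i(k\mid s)\le d_i(h\mid s)\le d_i(k\mid s),
\qquad\qquad
\textup{(b)}\quad d_i(k\mid s)\ge d_i(s+k).
\]
\end{lemma}

\begin{proof}
Part (b) and the upper bound in (a) hold because marginal rewards are nondecreasing. For the lower bound, $g(u)=r_i+f_i(s+u)$ is concave with $g(0)\ge0$, so $g(u)/u$ is nonincreasing. Its average over $u=1,\ldots,k$ with weights proportional to $u$ equals $2d_i(k\mid s)/(k+1)$, which is thus nonincreasing in $k$. Hence $d_i(h\mid s)\ge\frac{h+1}{k+1}d_i(k\mid s)\ge\frac hk d_i(k\mid s)$.
\end{proof}

The \emph{profile} of an allocation $\bx$ is the list that contains $x_i$ copies of $d_i(x_i)$ for each $i$ with $x_i>0$, sorted in nonincreasing order. It has $|\bx|$ entries, and they sum to $V(\bx)$.

\begin{lemma}[Offline decomposition]
\label{lem:offline}
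For $1\le\ell\le B$, there are positive numbers $\delta_1,\ldots,\delta_\ell$ with sum $U(\ell)$ and allocations $\by^1,\ldots,\by^\ell$ such that $t\le|\by^t|\le\ell$, and $d_i(y^t_i)\ge\delta_t$ whenever $y^t_i>0$.
\end{lemma}

\begin{proof}
An allocation $\bx$ attaining $U(\ell)$ has size $\ell$. Let $\delta_1\ge\cdots\ge\delta_\ell$ be its profile, and let $\by^t$ be the restriction of $\bx$ to the products whose density is at least $\delta_t$.
\end{proof}

\subsection{Algorithms under General Arrivals}
\label{sec:general}

\subsubsection{A Deterministic Algorithm.}

Algorithm~\ref{alg:det} serves one product in each epoch. Its look-ahead window grows with the number of customers seen so far.

\begin{algorithm}[ht]
\caption{Greedy allocation with a growing window}
\label{alg:det}
\begin{algorithmic}[1]
\State Initialize $\bs\gets\bzero$.
\While{$\bs\ne\bb$}
\State Set $n\gets\max\{1,2|\bs|\}$.
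\State Among products with $s_i<b_i$, choose $i$ with the largest score $d_i(\min\{n,b_i\})$.
\State Assign the next $\min\{n,b_i-s_i\}$ customers to $i$, and update $\bs$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Deterministic guarantee under general arrivals]
\label{thm:det}
Let $c_D=\sqrt{7/3}-11/9>0.3053$. Algorithm~\ref{alg:det} satisfies $\Rev(\ell)\ge c_D\,U(\ell)$ for every $\ell\ge0$.
\end{theorem}

\begin{proof}
Fix $1\le\ell\le B$, and let customer $\ell$ be served in epoch $J$. For $j=1,\ldots,J$, epoch $j$ starts after $T_j$ assignments, has window $n_j$ and length $h_j\le n_j$, and serves $u_j$ of the first $\ell$ customers. Let $\tau$ be the largest value of $d_i(\min\{\ell,b_i\})$ among products that are not full when epoch $J$ starts.

\emph{Reward of an epoch.}
The product attaining $\tau$ is a candidate in every epoch $j\le J$. By Lemma~\ref{lem:density}(a), its score there is at least $\tau\min\{1,n_j/\ell\}$. The chosen product $i$ has $s_i+h_j\ge\min\{n_j,b_i\}$, so Lemma~\ref{lem:density} gives $d_i(h_j\mid s_i)\ge d_i(s_i+h_j)\ge\tau\min\{1,n_j/\ell\}$. Applying Lemma~\ref{lem:density}(a) to the first $u_j$ assignments shows that the epoch earns at least $\tau w_j$, where
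\[
w_j=\min\{1,n_j/\ell\}\,\frac{u_j^2}{h_j}\le u_j.
\]

\emph{Threshold and surplus.}
Let $F$ be the set of products that are full when epoch $J$ starts and have $d_i(b_i)>\tau$. Put $S=\sum_{i\in F}b_i(d_i(b_i)-\tau)\ge0$. In an allocation of size at most $\ell$, no product outside $F$ has density above $\tau$, so $U(\ell)\le S+\tau\ell$. The epochs spent on $F$ together earn $S$ plus $\tau$ per customer, so $\Rev(\ell)\ge S+\tau\sum_jw_j$. It remains to show that $\sum_jw_j\ge c_D\,\ell$.

\emph{Summation.}
For $j<J$, we have $u_j=h_j$. Moreover, $\min\{\ell,n_j\}\ge T_j+h_j/2$, because $\ell\ge T_j+h_j$ and $n_j\ge\max\{2T_j,h_j\}$. Thus $\ell w_j\ge(T_{j+1}^2-T_j^2)/2$. For the last epoch, $h_J\le n_J$ gives $w_J\ge(\ell-T_J)^2/\max\{\ell,2T_J\}$. With $z=T_J/\ell$, we obtain
\[
\frac1\ell\sum_{j=1}^Jw_j\ \ge\ \frac{z^2}{2}+\frac{(1-z)^2}{\max\{1,2z\}}.
\]
If $z\le1/2$, the right side is at least $1/3$. Otherwise, $z^2\ge\frac43z-\frac49$ bounds it below by $\frac{7z}{6}+\frac1{2z}-\frac{11}{9}$, which is at least $c_D$ by the AM--GM inequality.
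\end{proof}

\subsubsection{A Randomized Algorithm.}

For a price $\theta>0$, call an allocation $\bx$ \emph{$\theta$-admissible} if
\[
d_i(x_i)\ge\theta\,|\bx|\qquad\text{whenever }x_i>0.
\]
The zero allocation is always admissible, and it is the only one when $\theta$ is large. The full allocation $\bb$ is admissible when $\theta$ is small. Hence only finitely many epochs of Algorithm~\ref{alg:rand} assign customers. Positive parts of vectors are taken coordinatewise.

\begin{algorithm}[ht]
\caption{Allocation at randomly shifted prices}
\label{alg:rand}
\begin{algorithmic}[1]
\State Draw $Z$ uniformly from $[0,1)$, set $\theta_j=4^{-j-Z}$ for $j\in\mathbb Z$, and initialize $\bs\gets\bzero$.
\For{$j\in\mathbb Z$ in increasing order}
\State Let $\bx^j$ be a $\theta_j$-admissible allocation of largest size.
\State Make the assignments $(\bx^j-\bs)^+$ in any order, and update $\bs$.
\EndFor
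\end{algorithmic}
\end{algorithm}

\begin{theorem}[Randomized guarantee under general arrivals]
\label{thm:rand}
Let $c_R=9/(16\ln4)>0.4057$. Algorithm~\ref{alg:rand} satisfies $\Rev(\ell)\ge c_R\,U(\ell)$ for every $\ell\ge0$.
\end{theorem}

\begin{proof}
Fix $1\le\ell\le B$ and take $\delta_t$ and $\by^t$ from Lemma~\ref{lem:offline}. Now fix $Z$. Let customer $\ell$ be served in epoch $J$, let $\bs$ be the allocation after this customer, and let $v_1\ge\cdots\ge v_\ell$ be the profile of $\bs$. Put $\tau=\theta_J\ell$.

\emph{Reciprocal densities.}
Each product with $s_i>0$ has $s_i\le x^j_i$ for some $j\le J$. By Lemma~\ref{lem:density}(a) and admissibility, $s_i/d_i(s_i)\le x^j_i/d_i(x^j_i)\le x^j_i/(\theta_j|\bx^j|)$. Summing over products gives
\begin{equation}
\label{eq:reciprocal}
\sum_{t=1}^\ell\frac1{v_t}=\sum_{i:\,s_i>0}\frac{s_i}{d_i(s_i)}\le\sum_{j\le J}\frac1{\theta_j}=\frac{4\ell}{3\tau}.
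\end{equation}

\emph{Comparison with the offline optimum.}
For each $t\le\ell$, let $j$ be the least integer with $\theta_j|\by^t|\le\delta_t$, and set $\bar\delta_t=\theta_j|\by^t|$. We claim that
\begin{equation}
\label{eq:compare}
\bar\delta_t\le\max\{v_t,\tau\}.
\end{equation}
If $j\ge J$, then $\bar\delta_t\le\theta_J\ell=\tau$. If $j<J$, then $\bx^j\le\bs$. Since $\by^t$ is $\theta_j$-admissible, $|\bx^j|\ge|\by^t|\ge t$. The products used by $\bx^j$ therefore hold at least $t$ customers in $\bs$, and each has density $d_i(s_i)\ge d_i(x^j_i)\ge\theta_j|\bx^j|\ge\bar\delta_t$. Thus $v_t\ge\bar\delta_t$.

\emph{Combining the bounds.}
Let $\lambda=3\tau/4$. For every $v>0$,
\[
v-\lambda+\frac{\lambda^2}{v}=\frac34\tau+\frac{(v-\lambda)^2}{v}=\frac34v+\frac{(v/2-\lambda)^2}{v}\ \ge\ \frac34\max\{v,\tau\}.
\]
We sum this inequality over the profile of $\bs$. By \eqref{eq:reciprocal}, $\lambda^2\sum_t1/v_t\le\lambda\ell$, so \eqref{eq:compare} yields
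\[
V(\bs)=\sum_{t=1}^\ell v_t\ \ge\ \frac34\sum_{t=1}^\ell\bar\delta_t.
\]
Finally, $\bar\delta_t=4^{-W_t}\delta_t$, where $W_t$ is the fractional part of $Z+\log_4(\delta_t/|\by^t|)$. As $\delta_t$ and $\by^t$ do not depend on $Z$, the variable $W_t$ is uniform on $[0,1)$, and $\E[\bar\delta_t]=3\delta_t/(4\ln4)$. The theorem follows from $\sum_t\delta_t=U(\ell)$.
\end{proof}

\subsection{A $1/2$-Competitive Algorithm under IFR Arrivals}
\label{sec:ifr}

\subsubsection{Allocation Planning.}

For $t\ge1$, let $\mu_t=\E[L-t\mid L\ge t]$ be the \emph{mean residual life}, with $\mu_t=0$ if $\P(L\ge t)=0$. In both cases,
\begin{equation}
\label{eq:mrl}
\mu_t\,\P(L\ge t)=\E[(L-t)^+].
\end{equation}
We only use that $\mu_t$ is nonincreasing. This holds for IFR arrivals: the probabilities $q_t=\P(L>t\mid L\ge t)$, taken to be zero when undefined, are nonincreasing, and $\mu_t=\sum_{k\ge0}q_tq_{t+1}\cdots q_{t+k}$.

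A \emph{plan} at the allocation $\bs$ is a nonzero integer vector $\ba\ge\bzero$ with $\bs+\ba\le\bb$. Its \emph{floor} and its \emph{index} are
\[
D_{\bs}(\ba)=\min_{i:\,a_i>0}d_i(a_i\mid s_i),
\qquad
I_{\bs}(\ba)=\frac{D_{\bs}(\ba)}{|\ba|+2\mu_{|\bs|+|\ba|}}.
\]

\begin{algorithm}[ht]
\caption{Index-based allocation}
\label{alg:ifr}
\begin{algorithmic}[1]
\State Initialize $\bs\gets\bzero$.
\While{$\bs\ne\bb$}
\State Choose a plan $\ba$ with the largest index $I_{\bs}(\ba)$.
\State Make the assignments $\ba$ in any order, and update $\bs$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsubsection{Performance Guarantee.}

\begin{theorem}[Guarantee under IFR arrivals]
\label{thm:ifr}
If $\mu_t$ is nonincreasing, and in particular if $L$ is IFR, then the deterministic Algorithm~\ref{alg:ifr} satisfies $\Rev\ge\frac12\OPT$.
\end{theorem}

\begin{proof}
Consider the full sequence of $B$ assignments. For $t\le B$, let $\alpha_t$ be the smallest index among the plans that serve customers $1,\ldots,t$, and let $\alpha_t=0$ for $t>B$. This sequence is deterministic and nonincreasing. We compare both rewards with
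\[
A=\E\Bigl[\sum_{t=1}^{L}\alpha_t\bigl(2(L-t)+1\bigr)\Bigr].
\]

\emph{The online reward is at least $A$.}
Consider an epoch that starts after $T$ assignments and uses a plan $\ba$ of size $k$, floor $D$, and index $I$. It serves $M=\min\{k,(L-T)^+\}$ customers, of whom $u_i$ go to product $i$. By Lemma~\ref{lem:density}(a) and the Cauchy--Schwarz inequality, it earns at least $D\sum_{i:\,a_i>0}u_i^2/a_i\ge DM^2/k$. Using $\E[M^2]\ge k^2\,\P(L\ge T+k)$ and \eqref{eq:mrl}, we find
\begin{align*}
\frac Dk\,\E[M^2]
=I\Bigl(1+\frac{2\mu_{T+k}}{k}\Bigr)\E[M^2]
&\ge I\,\E\bigl[M^2+2k(L-T-k)^+\bigr]\\
&=I\,\E\Bigl[\sum_{t=T+1}^{T+M}\bigl(2(L-t)+1\bigr)\Bigr].
\end{align*}
The last step holds because both bracketed expressions equal $((L-T)^+)^2-((L-T-k)^+)^2$. Since $I\ge\alpha_t$ for every $t$ in the epoch, summing over epochs gives $\Rev\ge A$.

\emph{The offline reward is at most $2A$.}
Fix $\ell\ge1$, apply Lemma~\ref{lem:offline} to $\min\{\ell,B\}$, and let $t\le\min\{\ell,B\}$. In any epoch that starts from an allocation $\bs$ with $|\bs|<t$, the plan $\ba=(\by^t-\bs)^+$ is available. It satisfies $|\ba|\le\ell$ and $|\bs|+|\ba|\ge t$, and its floor is at least $\delta_t$ by Lemma~\ref{lem:density}(b). As $\mu$ is nonincreasing, its index is at least $\delta_t/(\ell+2\mu_t)$. The chosen plan has at least this index in every such epoch, so $\delta_t\le\alpha_t(\ell+2\mu_t)$. Summing over $t$ and averaging over $\ell$ gives
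\[
\OPT\le\E\Bigl[L\sum_{t=1}^L\alpha_t\Bigr]+\sum_{t\ge1}2\alpha_t\mu_t\,\P(L\ge t).
\]
For $t=1,\ldots,L$, the weights $2(L-t)+1$ are decreasing and have mean $L$. Since $\alpha_t$ is nonincreasing, Chebyshev's sum inequality shows that the first term is at most $A$. By \eqref{eq:mrl}, the second term equals $\E\bigl[\sum_{t=1}^L2\alpha_t(L-t)\bigr]$, which is also at most $A$.
\end{proof}

\section{Conclusion}

Constant guarantees under discrete-concave bonuses follow from a one-product density bound, provided that plans are selected by density. The best ratios remain unknown. Together with the upper bounds of \citet{SL26}, our results place them in $[0.4057,\,0.5703]$ for general arrivals and in $[0.5,\,0.6608]$ for IFR arrivals. In particular, we do not know whether the ratio $1/2$ requires any assumption on the arrival distribution.

\appendix

\section{Supporting Material for Section~\ref{sec:algorithms}}
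\label{app:computation}

This appendix concerns computation only; the proofs above do not depend on it. We count operations on real numbers.

Algorithm~\ref{alg:det} compares at most $m$ scores in each of at most $B$ epochs. The other two algorithms need, for each size $k$, a plan of size $k$ with the largest floor. Given $\bs$, let $G_i(k)$ be this floor when only products $1,\ldots,i$ may be used. With the conventions $d_i(0\mid s_i)=G_0(0)=+\infty$ and $G_0(k)=-\infty$ for $k\ge1$,
\[
G_i(k)=\max_{0\le u\le\min\{k,\,b_i-s_i\}}\min\bigl\{G_{i-1}(k-u),\ d_i(u\mid s_i)\bigr\}.
\]
The table and one optimal plan of each size can be found in $O(B^2)$ operations. Algorithm~\ref{alg:ifr} computes it once per epoch.

Algorithm~\ref{alg:rand} computes the table only once, at $\bs=\bzero$. A $\theta$-admissible allocation of size $k\ge1$ exists exactly when $G_m(k)\ge\theta k$. If the stored plans are used as the targets $\bx^j$, then the target can change only in the epochs
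\[
j_k=\bigl\lceil\log_4\bigl(k/G_m(k)\bigr)-Z\bigr\rceil,\qquad k=1,\ldots,B,
\]
and all other epochs can be skipped.

\begin{remark}[Known general distributions]
Each $j_k$ changes at most once as $Z$ ranges over $[0,1)$. With a fixed execution order, Algorithm~\ref{alg:rand} thus produces at most $B+1$ different sequences. When the law of $L$ is known, choosing the one with the largest expected reward gives a deterministic $0.4057$-competitive policy.
\end{remark}

\end{document}
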